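\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\bmax}{B^{\max}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}

\title{\Large\bf Monotone sequences and the Peter--Weyl type decomposition
of the level 0 crystal of $\widetilde U_q(\slh)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

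\begin{document}
\maketitle

\section{Introduction}

The crystal base of a modified quantum algebra
$\widetilde U_q(\mathfrak g)$, constructed by Lusztig \cite{L}, carries two
commuting crystal structures, which are exchanged by the antiautomorphism
$*$. Kashiwara \cite{K2} found the second structure and obtained a
decomposition of Peter--Weyl type for $\mathfrak g$ of finite type and for
the non-zero levels in affine type. For $\mathfrak g=\slh$, the remaining
level was settled by Nakashima \cite{N2}, who proved the isomorphism of
bi-crystals
\begin{equation}\label{intro}
B(\widetilde U_q(\slh)_0)\cong
\bigoplus_{\lm\in P_0/W}\bmax(\lm)\ot B(-\lm)^*.
\end{equation}
Here $P_0$ is the set of level 0 weights and $W$ is the Weyl group; the two
factors are defined in Section 3. The purpose of this paper is to give a
short proof of \eqref{intro}.

Nakashima deduces \eqref{intro} from his classification \cite{N1} of all
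connected components at level 0. That classification uses the path
realization of \cite{KKM}, an analysis of walls and domains in a path, and
a determination of all extremal vectors. Beck and Nakajima \cite{BN} later
treated every affine type. Their proof rests on PBW bases involving
imaginary root vectors and on the structure of level 0 extremal weight
modules, conjectured in \cite{K3} and first established for symmetric types
in \cite{B,Nj}.

We use none of these results. Our input consists of Theorems \ref{emb} and
\ref{kas} below, which are general facts from \cite{K1,K2} valid for every
symmetrizable Kac--Moody algebra. The proof has three steps. Let
$m=|\lan h_0,\lm\ran|$.
\begin{enumerate}
\item Following an element of $\bmax(\lm)$ along its Weyl group orbit for
the second structure, we read off a sequence of integers which starts at
$0$ and ends at $m$. A one-line passage to the limit shows that it is
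monotone. The positions of its $m$ jumps embed $\bmax(\lm)$ into $\ZZ^m$.
\item If $b$ and $b^*$ are both extremal, the embedding gives one inequality
for $b$ and the opposite one for $b^*$. Equality means that all jumps have
the same parity. This replaces the classification of extremal vectors.
\item The isomorphisms between connected components needed for
\eqref{intro} are then translations of $\ZZ^m$ by even vectors.
\end{enumerate}
The argument is special to $\slh$ and does not recover the general theorem
of \cite{BN}.

Several ingredients have earlier sources. The reduction of \eqref{intro} to
the three assertions of Proposition \ref{comp} is Nakashima's criterion
\cite{N2}; we reprove it in a few lines. Our jumps and the invariants $c_j$
of Lemma \ref{comb} play the roles of the walls and domain parameters of
\cite{N1}. The description of $\bmax(\lm)$ by a tensor power of the level 0
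fundamental crystal is known from \cite{B,Nj,BN}, and our translations are
the crystal form of the automorphisms $z_{i,\nu}$ used there. Moving an
element along its Weyl group orbit until one tensor factor becomes trivial
is a device of \cite[\S3.2]{K3}. Two-sided sequences as coordinates on
$B(\widetilde U_q(\mathfrak g))$ appear in \cite{HN}. The work closest to
step (i) is that of Hiasa \cite{H}, who describes $\bmax(\lm)$ in these
coordinates for hyperbolic algebras of rank 2, also by means of limits of
the inequalities defining $B(\infty)$. Our contribution is the direct
derivation of the embedding at level 0, together with the symmetry argument
in step (ii).

Section 2 contains what we need about $B(\infty)$ and about the crystal
$\ZZ^m$. Section 3 recalls the two crystal structures of the modified
quantum algebra. The embedding is constructed in Section 4. In Section 5 we
prove \eqref{intro} and then, as a complement, make both factors explicit.

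\section{Crystals}

\subsection{Notation}

Let $\mathfrak g=\slh$, $I=\{0,1\}$ and
$P=\ZZ\Lm_0\oplus\ZZ\Lm_1\oplus\ZZ\delta$, with $\al_1=2\Lm_1-2\Lm_0$ and
$\al_0=\delta-\al_1$. An integer used as an index in $I$ is read modulo 2,
and $\equiv$ means congruence modulo 2. Thus
$\lan h_k,\al_j\ran=2(-1)^{k-j}$. We put
\[
P_0=\{\lm\in P\mid\lan h_0+h_1,\lm\ran=0\},\qquad
|\lm|=|\lan h_0,\lm\ran|\quad(\lm\in P_0).
\]
A crystal with weights in $P/\ZZ\delta$ is called {\it classical}. A
{\it strict embedding} is an injection which preserves
$\wt,\vep_i,\vp_i$ and commutes with $\te_i,\tf_i$, including the value $0$.
We write $\te_i^{\max}b=\te_i^{\vep_i(b)}b$ and
$\tf_i^{\max}b=\tf_i^{\vp_i(b)}b$.

Tensor products follow Kashiwara's convention:
\begin{equation}\label{tensor}
\vep_i(b_1\ot\cdots\ot b_m)=
\max_j\Bigl(\vep_i(b_j)-\sum_{l<j}\lan h_i,\wt b_l\ran\Bigr),
\end{equation}
$\te_i$ acts on the first factor attaining the maximum, and $\tf_i$ on the
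last. The crystal $T_\lm=\{t_\lm\}$ has $\wt t_\lm=\lm$ and
$\vep_i(t_\lm)=\vp_i(t_\lm)=-\infty$.

\subsection{The crystal $B(\infty)$}

The crystal $B(\infty)$ of $U_q^-(\mathfrak g)$ is generated from $u_\infty$
by the $\tf_i$. It has a weight-preserving involution $*$, and we put
$\vep_i^*(y)=\vep_i(y^*)$, $\te_i^*y=(\te_iy^*)^*$, and so on. The crystal
$B(-\infty)$ is its mirror image: there is a bijection between them which
commutes with $*$, negates weights, and exchanges $u_\infty,\te_i,\vep_i$
with $u_{-\infty},\tf_i,\vp_i$.

For $N\in\ZZ$ and $y\in B(\infty)$, set $y^N=y$ and
\begin{equation}\label{coord}
x_k=\vep_k^*(y^k),\qquad y^{k-1}=(\te_k^*)^{\max}y^k\qquad(k\le N).
\end{equation}
Since only $u_\infty$ is killed by both $\te_i^*$, we have $y^k=u_\infty$
and $x_k=0$ for $k\ll0$. Moreover $\wt y=-\sum_{k\le N}x_k\al_k$. Put
\[
\Psi_N(y)=(x_k)_{k\le N},\qquad
\sigma_k=x_k-2x_{k-1}+2x_{k-2}-2x_{k-3}+\cdots .
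\]
The following is the Kashiwara embedding, written in coordinates.

\begin{thm}[{\cite[\S2.2]{K1}, \cite[Theorem 2.5]{NZ}}]\label{emb}
The map $\Psi_N$ is injective, and
$\vep_i(y)=\max\{\sigma_k\mid k\le N,\ k\equiv i\}$. If $k$ is the largest
index attaining this maximum, then $\Psi_N(\tf_iy)$ arises from $\Psi_N(y)$
by adding $1$ to $x_k$.
\end{thm}

The next inequality is also due to Kashiwara \cite{K1}. We include its proof.

\begin{lem}\label{ineq}
If $\Psi_N(y)=(x_k)_{k\le N}$, then $(N-k)x_{k-1}\le(N-k+1)x_k$ for all
$k\le N$.
\end{lem}

\begin{proof}
This holds for $u_\infty$, and it is trivial for $k=N$. Assume it for $y$,
and let $d=N-k\ge1$. The $k$-th inequality can fail for $\tf_iy$ only if
$\tf_i$ raises $x_{k-1}$. In that case
$0>\sigma_{k+1}-\sigma_{k-1}=x_{k+1}-2x_k+x_{k-1}$. Using the $(k+1)$-st
inequality for $y$, we get
\[
d(x_{k-1}+1)\le 2d\,x_k-d\,x_{k+1}\le 2d\,x_k-(d-1)x_k=(d+1)x_k.\qedhere
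\]
\end{proof}

\subsection{The crystal $\ZZ^m$}

Let $A=\{[n]\mid n\in\ZZ\}$ be the classical crystal with graph
\[
\cdots\longrightarrow[2]\stackrel{1}{\longrightarrow}[1]
\stackrel{0}{\longrightarrow}[0]\stackrel{1}{\longrightarrow}[-1]
\longrightarrow\cdots .
\]
Thus $(\vep_i[n],\vp_i[n])$ is $(1,0)$ if $n\equiv i$ and $(0,1)$ otherwise.
We identify $A^{\ot m}$ with $\ZZ^m$; for $m=0$ this is the trivial crystal.
For $n=(n_1,\dots,n_m)$ and a fixed $i$, put
\[
p_s=\sum_{j\le s}(-1)^{n_j-i}\qquad(0\le s\le m),
\]
and let $r$ be the largest index at which $p_s$ is maximal. By
\eqref{tensor},
\begin{equation}\label{rule}
\begin{gathered}
\lan h_i,\wt n\ran=-p_m,\qquad \vep_i(n)=p_r,\\
\tf_in=0\ \text{ if }r=m,\qquad
\tf_in=(\dots,n_r,\,n_{r+1}-1,\,n_{r+2},\dots)\ \text{ if }r<m.
\end{gathered}
\end{equation}
The choice of $r$ implies, for those entries which exist,
\begin{equation}\label{peak}
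n_r\equiv i,\qquad n_{r+1}\not\equiv i,\qquad n_{r+2}\not\equiv i.
\end{equation}
Call $n$ {\it pure} if all its entries have the same parity. Put
$\one=(1,\dots,1)$ and
$c_j(n)=\lfloor(n_{j+1}-n_j)/2\rfloor$ for $1\le j<m$.

\begin{lem}\label{comb}
\begin{enumerate}
\item Translation by an element of $2\ZZ^m$ is an automorphism of $\ZZ^m$.
\item We have $|\wt n|\le m$, with equality if and only if $n$ is pure.
\item If all $n_j\equiv i$, then $\te_i^mn=n+\one$ and
$\tf_{i+1}^mn=n-\one$.
\item Each $c_j$ is constant on connected components. Two pure vectors with
the same $c_1,\dots,c_{m-1}$ differ by a multiple of $\one$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are immediate from \eqref{rule}. In (iii) we have
$\vep_i(n)=\vp_{i+1}(n)=m$, and each of the two operators can move a given
entry only once. For (iv), note that by \eqref{peak} the operator $\tf_i$
lowers the odd number $n_{r+1}-n_r$ by one and raises the even number
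$n_{r+2}-n_{r+1}$ by one. So no $c_j$ changes. Finally, a pure vector
satisfies $n_{j+1}-n_j=2c_j(n)$.
\end{proof}

\section{Crystals of the modified quantum algebra}

\subsection{The two crystal structures}

Let $\BB$ be the crystal base of
$\widetilde U_q(\mathfrak g)=\bigoplus_{\lm\in P}U_q(\mathfrak g)a_\lm$. It
is a normal crystal, so $\vep_i(b)$ and $\vp_i(b)$ count how often $\te_i$
and $\tf_i$ can be applied to $b$. With $a=\lan h_i,\wt b\ran$, put
$S_ib=\tf_i^{a}b$ if $a\ge0$ and $S_ib=\te_i^{-a}b$ if $a\le 0$. Then
$S_i^2=\mathrm{id}$ and $\wt S_ib=s_i\wt b$. The vector $b$ is
{\it extremal} if every $S_{i_1}\cdots S_{i_l}b$ $(l\ge0)$ is killed by
$\te_i$ or by $\tf_i$, for each $i\in I$.

\begin{thm}[{\cite[\S\S3--5, 8, 9]{K2}}]\label{kas}
\begin{enumerate}
\item As a crystal,
$\BB=\bigsqcup_{\lm\in P}B(\infty)\ot T_\lm\ot B(-\infty)$.
\item The antiautomorphism $*$ induces an involution of $\BB$, given by
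\begin{equation}\label{star}
(y\ot t_\lm\ot z)^*=y^*\ot t_{-\lm-\wt y-\wt z}\ot z^*.
\end{equation}
\item The operators $\te_i^*=*\te_i*$ and $\tf_i^*=*\tf_i*$ commute with all
$\te_j$ and $\tf_j$ on $\BB\sqcup\{0\}$.
\item Each connected component of $\BB$ has an extremal vector. The vectors
$u_\lm=u_\infty\ot t_\lm\ot u_{-\infty}$ are extremal.
\end{enumerate}
\end{thm}

The structure transported by $*$ is called the {\it right} structure, and
its data are marked by a star. By \eqref{star}, the right weight of
$y\ot t_\lm\ot z$ is $-\lm$, and $u_\lm^*=u_{-\lm}$. In particular, the
operators of either structure preserve the weight of the other.

Write $C(b)$ for the connected component of $b$. The symbol $X^*$ will
denote a product of operators $\te_i^*,\tf_i^*$. Since $\te_i^*$ and
$\tf_i^*$ undo each other, (iii) gives:
\begin{equation}\label{transport}
\text{if $X^*b\ne0$, then $X^*:C(b)\to C(X^*b)$ is an isomorphism of
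crystals.}
\end{equation}
Such an isomorphism preserves extremality. The same holds with the two
structures interchanged.

\subsection{The crystals $\bmax(\lm)$ and $B(\lm)^*$}

For $\lm\in P$, define
\begin{gather*}
\bmax(\lm)=\{b\in\BB\mid b^*\text{ is extremal of weight }-\lm\},\\
B(\lm)=C(u_\lm),\qquad B(\lm)^*=\{b^*\mid b\in B(\lm)\}.
\end{gather*}
By the preceding remarks, $\bmax(\lm)$ is a union of connected components,
it contains $u_\lm$, and $S_i^*:\bmax(\lm)\to\bmax(s_i\lm)$ is an
isomorphism. The set $B(-\lm)^*$ is the component of $u_\lm$ for the right
structure. The level 0 part
\[
\BB_0=B(\widetilde U_q(\slh)_0)=\{b\in\BB\mid\wt b\in P_0\}
\]
is stable under $*$ and under both structures.

\begin{lem}\label{max}
Let $b=y\ot t_\lm\ot z$ and $a=\vep_i^*(b)-\vep_i^*(y)$. Then $a\ge0$, and
the outer factors of $(\te_i^*)^{\max}b$ are $(\te_i^*)^{\max}y$ and
$(\te_i^*)^az$. The last factor of $(\tf_i^*)^{\max}b$ is
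$(\tf_i^*)^{\max}z$.
\end{lem}

\begin{proof}
By \eqref{star} it suffices to prove this without stars. By \eqref{tensor},
$\vep_i(b)\ge\vep_i(y)$, and $\te_i$ acts on $y$ exactly when equality
holds. Hence it acts $a$ times on $z$, and thereafter on $y$. The last
assertion is the mirror image.
\end{proof}

\section{Description of $\bmax(\lm)$ at level 0}

Throughout this section $\lm\in P_0$ and $m=|\lm|$.

\begin{prop}\label{nu}
There is a strict embedding of classical crystals
$\nu:\bmax(\lm)\to\ZZ^m$.
\end{prop}

We begin by attaching a sequence to $b\in\bmax(\lm)$. Fix $\kappa\in\{0,1\}$
with $\lan h_\kappa,\lm\ran=m$, and define $\lm_k$ and $b^k\in\bmax(\lm_k)$
for all $k\in\ZZ$ by
\[
\lm_\kappa=\lm,\quad \lm_{k-1}=s_k\lm_k,\qquad
b^\kappa=b,\quad b^{k-1}=S_k^*b^k.
\]
Since the level is 0, we have $\lan h_k,\lm_k\ran=m$ for every $k$. Each map
$b\mapsto b^k$ is an isomorphism of crystals. Write
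\[
b^k=y^k\ot t_{\lm_k}\ot z^k,\qquad x_k=x_k(b)=\vep_k^*(y^k).
\]

\begin{lem}\label{mono}
The sequence $(x_k)_{k\in\ZZ}$ is weakly increasing, equals $0$ for $k\ll0$,
and equals $m$ for $k\gg0$. For all $N\gg0$,
\begin{equation}\label{far}
b^N=y^N\ot t_{\lm_N}\ot u_{-\infty},\qquad \Psi_N(y^N)=(x_k)_{k\le N}.
\end{equation}
\end{lem}

\begin{proof}
The vector $(b^k)^*$ is extremal and $\lan h_k,\wt(b^k)^*\ran=-m$. Hence
$\vep_k^*(b^k)=m$ and $\vp_k^*(b^k)=0$, so that
$b^{k-1}=(\te_k^*)^{\max}b^k$ and $b^k=(\tf_k^*)^{\max}b^{k-1}$. Lemma
\ref{max} yields
\begin{equation}\label{step}
y^{k-1}=(\te_k^*)^{\max}y^k,\qquad z^k=(\tf_k^*)^{\max}z^{k-1},\qquad
z^{k-1}=(\te_k^*)^{m-x_k}z^k.
\end{equation}
The first relation is \eqref{coord}. Thus $\Psi_N(y^N)=(x_k)_{k\le N}$ for
every $N$, and $x_k=0$ for $k\ll0$. The second is its mirror image, so
$z^k=u_{-\infty}$ for $k\gg0$. The third then shows that $x_k=m$ for
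$k\gg0$. Finally, Lemma \ref{ineq} gives
\[
(N-k)x_{k-1}\le(N-k+1)x_k\qquad\text{for {\it all} }N\ge k.
\]
Dividing by $N$ and letting $N\to\infty$, we obtain $x_{k-1}\le x_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nu}]
By Lemma \ref{mono} there are unique integers $n_1\le\cdots\le n_m$ with
\begin{equation}\label{jump}
x_k=\#\{j\mid n_j\le k\}\qquad(k\in\ZZ).
\end{equation}
Put $\nu(b)=n=(n_1,\dots,n_m)$. This map is injective by \eqref{far} and
the injectivity of $\Psi_N$.

Fix $i$, and let $p_s$ and $r$ be as in \S2.3. A single jump at $n_j\le k$
contributes $(-1)^{k-n_j}$ to $\sigma_k$. Therefore
\[
\sigma_k=p_{x_k}\le p_r\qquad(k\equiv i).
\]
If $r=m$, equality holds for all large $k\equiv i$. If $r<m$, put
$k_0=n_{r+1}-1$. By \eqref{peak} we have $k_0\equiv i$, and $n_r\le k_0$
when $r>0$. So $x_{k_0}=r$, while $x_k>r$ for $k>k_0$. Hence $k_0$ is the
largest $k\equiv i$ with $\sigma_k=p_r$.

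Now let $N\equiv i$ be large. In both cases Theorem \ref{emb} gives
$\vep_i(y^N)=p_r$. Since $x_N=m=\lan h_i,\lm_N\ran$, it follows from
\eqref{far} and \eqref{tensor} that
\begin{gather*}
\lan h_i,\wt b\ran=\lan h_i,\lm_N+\wt y^N\ran=m-x_N-\sigma_N=-p_m,\\
\vep_i(b)=\vep_i(b^N)=\max(\vep_i(y^N),\,p_m)=p_r.
\end{gather*}
Comparing with \eqref{rule}, we see that $\nu$ preserves the classical
weight, $\vep_i$, and hence $\vp_i$. In particular $\tf_ib=0$ if and only
if $r=m$.

Suppose that $r<m$. As $\tf_iu_{-\infty}=0$, we must have
\[
(\tf_ib)^N=\tf_i(b^N)=\tf_iy^N\ot t_{\lm_N}\ot u_{-\infty}
\]
for all large $N\equiv i$. By Theorem \ref{emb}, the sequence of $\tf_ib$
arises from that of $b$ by adding $1$ to $x_{k_0}$. By \eqref{jump} this
lowers $n_{r+1}$ by one, so $\nu(\tf_ib)=\tf_i\nu(b)$. Since $\nu$ commutes
with $\tf_i$ and preserves $\vep_i$, it also commutes with $\te_i$.
\end{proof}

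\section{Crystallized Peter--Weyl type decomposition}

\subsection{Connected components}

\begin{prop}\label{comp}
Let $b\in\BB_0$ be extremal of weight $\mu$.
\begin{enumerate}
\item There is an isomorphism of crystals $B(\mu)\to C(b)$ with
$u_\mu\mapsto b$.
\item The extremal vectors of $C(b)$ are exactly the vectors
$S_{i_1}\cdots S_{i_l}b$.
\item The only vector of weight $\mu$ in $C(b)$ is $b$.
\end{enumerate}
\end{prop}

The proof rests on the following consequence of the symmetry $*$.

\begin{lem}\label{sym}
If $\lm\in P_0$ and $b\in\bmax(\lm)$ is extremal, then $|\wt b|=|\lm|$ and
$\nu(b)$ is pure.
\end{lem}

\begin{proof}
Proposition \ref{nu} and Lemma \ref{comb}(ii) give $|\wt b|\le|\lm|$. The
vector $b^*$ lies in $\bmax(-\wt b)$ and has weight $-\lm$, so they also
give $|\lm|\le|\wt b|$. Equality means that $\nu(b)$ is pure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
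Apply Theorem \ref{kas}(iv) to $C(b^*)$. It shows that some $X^*b$ lies in
some $\bmax(\lm)$ with $\lm\in P_0$. By \eqref{transport} we may assume
that $b$ itself lies in $\bmax(\lm)$. Put $m=|\mu|$.

By Lemma \ref{sym}, applied to $b\in\bmax(\lm)$ and to
$u_\mu\in\bmax(\mu)$, both $\nu(b)$ and $\nu(u_\mu)$ are pure vectors of
$\ZZ^m$. They have the same classical weight, so
$\nu(b)-\nu(u_\mu)\in2\ZZ^m$. Translation by this vector gives an
isomorphism of classical crystals $B(\mu)\to C(b)$ with $u_\mu\mapsto b$.
It preserves the weight in $P$ at $u_\mu$, hence everywhere by
connectedness. This proves (i).

Let $b'\in C(b)$ be either extremal or of weight $\mu$. Then $\nu(b')$ is
pure, by Lemma \ref{sym} or Lemma \ref{comb}(ii) respectively. By Lemma
\ref{comb}(iv), $\nu(b')=\nu(b)+t\one$ for some $t\in\ZZ$. By Lemma
\ref{comb}(iii), $b'$ is then obtained from $b$ by $|t|$ operators $S_i$,
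which all act as $\te_i^m$ if $t>0$, and all as $\tf_i^m$ if $t<0$. This
proves (ii), since the $S_i$ preserve extremality. Such a product changes
the weight unless $tm=0$, in which case $b'=b$. This proves (iii).
\end{proof}

\subsection{The decomposition}

As in \cite{N2}, $\bmax(\lm)\ot B(-\lm)^*$ denotes the product set, with
the ordinary crystal structure taken from the first factor and the right
structure from the second. An isomorphism of {\it bi-crystals} is a
bijection which is an isomorphism for both structures.

\begin{thm}\label{main}
Let $R$ be any set of representatives for $P_0/W$. Then
\[
\Theta:\bigoplus_{\lm\in R}\bmax(\lm)\ot B(-\lm)^*\longrightarrow
B(\widetilde U_q(\slh)_0),\qquad b\ot X^*u_\lm\longmapsto X^*b,
\]
is a well-defined isomorphism of bi-crystals.
\end{thm}

\begin{proof}
Let $b\in\bmax(\lm)$. Apply Proposition \ref{comp}(i) to $b^*$ and conjugate
by $*$. We find that $X^*u_\lm\mapsto X^*b$ is a well-defined isomorphism,
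for the right structure, from $B(-\lm)^*$ onto the right component of $b$.

By Theorem \ref{kas}(iv) and Proposition \ref{comp}(ii), the weights of the
extremal vectors in a component of $\BB_0$ form one $W$-orbit. By
Proposition \ref{comp}(iii), each of these weights occurs once. So each
component has exactly one extremal vector with weight in $-R$. Equivalently,
each right component has exactly one element of
$\bigsqcup_{\lm\in R}\bmax(\lm)$. Hence $\Theta$ is an isomorphism for the
right structure. By \eqref{transport}, the map $b\mapsto X^*b$ preserves
$\wt,\vep_i,\vp_i$ and commutes with $\te_i,\tf_i$. So $\Theta$ is an
isomorphism for the ordinary structure too.
\end{proof}

\subsection{Explicit form of the decomposition}

The proof of \eqref{intro} is now complete. We add a description of the two
factors, corresponding to the one given by paths in \cite[\S5]{N2}. For
$\vec c\in\ZZ_{\ge0}^{m-1}$ (the empty tuple if $m\le1$), put
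\[
M_m(\vec c\,)=\{n\in\ZZ^m\mid c_j(n)=c_j\text{ for }1\le j<m\}.
\]
These sets partition the set of weakly increasing vectors.

\begin{prop}\label{image}
Let $\lm\in P_0$ and $m=|\lm|$. The map $\nu$ identifies the connected
components of $\bmax(\lm)$ with the sets $M_m(\vec c\,)$,
$\vec c\in\ZZ_{\ge0}^{m-1}$, and identifies $B(\lm)$ with $M_m(\vec0\,)$.
\end{prop}

\begin{proof}
Here we use one more known fact: every finitely supported sequence of
non-negative integers satisfying the inequalities of Lemma \ref{ineq} lies
in the image of $\Psi_N$ (\cite[\S2.2]{K1}, \cite[Theorem 4.1]{NZ}). This
applies in particular to weakly increasing sequences.

Given $n_1\le\cdots\le n_m$, define $x_k$ by \eqref{jump}. We obtain
$y^k\in B(\infty)$ with $\Psi_k(y^k)=(x_j)_{j\le k}$, and they satisfy
\eqref{coord} for all $k$. The mirror construction for the sequence
$(m-x_k)$ gives $z^k\in B(-\infty)$ with
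\[
\vp_k^*(z^{k-1})=m-x_k,\qquad z^k=(\tf_k^*)^{\max}z^{k-1}.
\]
Put $b^k=y^k\ot t_{\lm_k}\ot z^k$. By \eqref{star} and \eqref{tensor},
\[
\vep_i^*(b^k)=
\max\bigl(\vep_i^*(y^k),\ \vp_i^*(z^k)+\lan h_i,\lm_k\ran\bigr).
\]
This equals $\max(x_k,m)=m$ for $i\equiv k$, and $\max(0,-x_{k+1})=0$ for
$i\equiv k+1$. Hence $\tf_k^*$ and $\te_{k+1}^*$ kill $b^k$, and Lemma
\ref{max} gives $S_k^*b^k=b^{k-1}$. So the $(b^k)^*$ are extremal, and
$\nu(b^\kappa)=n$. Thus the image of $\nu$ consists of all weakly
increasing vectors.

By Theorem \ref{kas}(iv) and Lemma \ref{sym}, each component of this image
contains a pure vector. By Lemma \ref{comb}(iii) and (iv), the components
are therefore the sets $M_m(\vec c\,)$. Finally, for $b=u_\lm$ the relations
\eqref{step} give $x_k=0$ for $k\le\kappa$ and $x_k=m$ for $k>\kappa$, so
$\nu(u_\lm)=(\kappa+1)\one$.
\end{proof}

To record weights in $P$, define $\omega(n)$ for $n\in\ZZ$ by
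$\omega(1)=\Lm_0-\Lm_1$ and $\omega(n+1)=\omega(n)+\al_n$. Let
$M_{m,l}(\vec c\,)$ be $M_m(\vec c\,)$ with
$\wt n=l\delta+\sum_j\omega(n_j)$.

\begin{cor}
There is an isomorphism of bi-crystals
\[
B(\widetilde U_q(\slh)_0)\cong
\bigoplus_{(m,l)}\ \bigoplus_{\vec c\in\ZZ_{\ge0}^{m-1}}
M_{m,l}(\vec c\,)\ot M_{m,-l}(\vec0\,),
\]
where the right structure is the crystal structure of the second factor,
and $(m,l)$ runs over the pairs of integers with $m=0$ or $0\le l<m$.
\end{cor}

\begin{proof}
The weights $\lm=m(\Lm_0-\Lm_1)+l\delta$ with these $(m,l)$ represent
$P_0/W$. For $m\ge0$ we may take $\kappa=0$, and \eqref{step} gives
\[
\wt b=\lm-\sum_{k\le0}x_k\al_k+\sum_{k>0}(m-x_k)\al_k
=l\delta+\sum_j\omega(n_j)\qquad(b\in\bmax(\lm)).
\]
Proposition \ref{comp}(i), applied to $S_1u_{-\lm}$, shows that
$B(-\lm)\cong B(m(\Lm_0-\Lm_1)-l\delta)$. Now combine Theorem \ref{main}
with Proposition \ref{image}.
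\end{proof}

\end{document}
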